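\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{Def}[thm]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[An integral criterion for absence of Lavrentiev phenomenon]{On a sharp integral criterion for absence of Lavrentiev phenomenon for double phase and variable exponent functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a convex isotropic functional with $(p,q)$-growth and doubling conditions has no Lavrentiev gap whenever a Wiener-type integral, built from the integrand and its conjugate, diverges. The values of the integrand at nearby points need not be uniformly comparable. Together with matching counterexamples, this characterizes the moduli of continuity which exclude the gap, both for double phase and for variable exponent functionals. When $p$ equals the dimension, the necessity part uses a monotonicity assumption on the modulus. In particular, at the critical exponent the H\"older continuity of the weight may fail by a power of the logarithm, and we find the largest such power. We also determine the optimal constant in Zhikov's double logarithmic condition.
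\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\noindent This paper concerns variational integrals whose growth changes from point to point. The model case is the double phase functional
\begin{equation}\label{eq:G}
\mathcal{G}(u):=\int_\Omega |\nabla u|^p+a(x)\,|\nabla u|^q\diff x
\end{equation}
on a bounded Lipschitz domain $\Omega\subset\R^d$, $d\ge2$, with $1<p<q<\infty$ and a bounded weight $a\ge0$. We ask how much continuity of $a$ is needed to guarantee
\begin{equation}\label{eq:nogapG}
\inf_{u_0+W_0^{1,p}(\Omega)}\mathcal{G}=\inf_{u_0+W_0^{1,q}(\Omega)}\mathcal{G}=\inf_{u_0+C_c^\infty(\Omega)}\mathcal{G}\qquad\text{for all }u_0\in W^{1,q}(\Omega).
\end{equation}
The failure of \eqref{eq:nogapG} is called the Lavrentiev phenomenon.

Within the H\"older scale $a\in C^\alpha(\overline\Omega)$ the answer is known. Bul\'{\i}\v{c}ek, Gwiazda and Skrzeczkowski \cite{BGS} proved \eqref{eq:nogapG} for $q\le p+\alpha\max(1,\frac pd)$. H\"ast\"o and Ok \cite{HO} recently extended the range for $p>d$ to $q\le p+\alpha\frac{p-1}{d-1}$. Thus \eqref{eq:nogapG} holds if
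\begin{equation}\label{eq:lambda}
\alpha\ge\lambda\,(q-p),\qquad\text{where}\quad\lambda:=\min\Big(1,\frac{d-1}{p-1}\Big).
\end{equation}
For every smaller $\alpha$ there is a counterexample, due to Balci, Diening and Surnachev \cite{BDS}.

We show that the modulus $r^{\lambda(q-p)}$ is nevertheless not the borderline, and we identify the borderline. Equality \eqref{eq:nogapG} holds for all weights with a given concave modulus of continuity $\omega$ if and only if
\begin{equation}\label{eq:dp}
\int_0^1\bigg(\frac{r^{\lambda(q-p)}}{\omega(r)}\bigg)^{1/\beta(q)}\frac{\diff r}{r}=\infty,
\qquad
\beta(q):=\begin{cases} q&\text{if }p<d,\\[1mm] \dfrac{p\,(q-1)}{p-1}&\text{if }p\ge d.\end{cases}
\end{equation}
For instance, $\omega(r)=r^{\lambda(q-p)}\log^\kappa(1/r)$ is allowed exactly when $\kappa\le\beta(q)$, while \cite{BGS,HO} cover $\kappa\le0$. Similarly, the functional $\int_\Omega|\nabla u|^{p(x)}\diff x$ has no gap for all exponents $p(\cdot)\ge p$ with modulus $\omega$ if and only if
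\begin{equation}\label{eq:ve}
\int_0^1 r^{\lambda\,\omega(r)/p}\,\frac{\diff r}{r}=\infty.
\end{equation}
There is one reservation. For $p=d$ we prove the two ``only if'' statements under the assumption that the function integrated against $\diff r/r$ is nondecreasing near zero. Both criteria are instances of Theorems~\ref{thm:main} and~\ref{thm:gap}, which deal with general integrands. The first of these contains the main theorem of \cite{BGS}.

Let us place these statements among earlier results. The first gap for \eqref{eq:G} was found by Zhikov \cite{Zh95}. Esposito, Leonetti and Mingione \cite{ELM} extended his example to $p<d<d+\alpha<q$, and the fractal constructions of \cite{BDS} removed the need to cross the dimension. On the positive side, H\"older continuity was replaced by a decay condition of arbitrary order in \cite{BCDM}. Higher smoothness and Muckenhoupt-type conditions are studied in \cite{Bor,ADKO}. These last two papers use information other than a modulus of continuity, and we do not claim to recover them.

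For variable exponents, Zhikov \cite{Zh04} went beyond log-H\"older continuity and obtained the sufficient condition $\int_0r^{d\,\omega(r)/p}\,\frac{\diff r}r=\infty$. For
\begin{equation}\label{eq:loglog}
\omega(r)=k\,\frac{\log\log(1/r)}{\log(1/r)}
\end{equation}
it requires $k\le p/d$. Balci and Surnachev \cite[Theorem C]{BS} gave counterexamples with a modulus of this form in every range of exponents. By \eqref{eq:ve}, the exact range is $k\le p\max(1,\frac{p-1}{d-1})$. We also show that the counterexamples of \cite[Theorem B]{BS} for borderline double phase functionals are optimal.

The proofs in \cite{BGS,HO} mollify at a single scale and need the energy of the mollification to stay bounded. We argue by duality instead, and show that a divergence-free field $b$ of finite dual energy is orthogonal to $\nabla u$. For each scale $r$ we smooth $u$ only where the averages of $|\nabla u|$ exceed $r^{-1}$ or those of $|b|$ exceed $r^{1-d}$. This produces an error $J(r)$. The main estimate says that $\sum_k\Theta(2^{-k})J(2^{-k})<\infty$ for an explicit function $\Theta$ attached to the integrand. If $\sum_k\Theta(2^{-k})$ diverges, the error is small at some scales, and this is enough.

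Several ingredients are borrowed. The reduction to bounded functions comes from \cite{BGS}. The use of Lipschitz truncation at well chosen levels in density problems goes back to Zhikov \cite{Zh04}. Removing a small set from the range of a function is the flattening device of \cite{HO}, where it is traced to Giacomini and Trebeschi. Our counterexamples use the geometry and the duality argument of \cite{BDS}, and finely tuned Cantor sets appear in \cite{BS}. What we add is the function $\Theta$, the truncation governed by $u$ and $b$ together, the summation over scales, and Cantor sets adapted to a general $\Theta$.

Section~\ref{sec:main} states the results, and Section~\ref{sec:ex} applies them to the model functionals. Section~\ref{sec:spaces} reduces density to an orthogonality relation. In Section~\ref{sec:special} we construct the truncation and treat the case in which $\Theta$ does not tend to zero. The general case follows in Section~\ref{sec:general}. Section~\ref{sec:gap} contains the counterexamples and Section~\ref{sec:vec} the extension to vector-valued maps.

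\section{Main results}\label{sec:main}
\noindent Throughout, $\Omega\subset\R^d$ is a bounded Lipschitz domain, $d\ge2$, $p'=\frac p{p-1}$ and $r_k=2^{-k}$. The quantities $\lambda$ and $\beta(\cdot)$ are defined in \eqref{eq:lambda} and \eqref{eq:dp}. Balls are open, $cB$ is the concentric dilate of a ball $B$, and $\fint_B$ is the mean value over $B$. We write $M$ for the non-centered Hardy--Littlewood maximal operator. Constants $c,C>0$ may change from line to line but never depend on the scale $r$ or on the indices $j,k$. We study
\[
\cH(u):=\int_\Omega\psi(x,|\nabla u(x)|)\diff x
\]
under the following structural conditions, which are implied by \cite[Assumption 2.1]{BGS}.

\begin{Ass}\label{ass:N}
The function $\psi:\Omega\times[0,\infty)\to[0,\infty)$ has the following properties:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} (convexity) $\psi$ is measurable in $x$, convex in $t$, and $\psi(x,0)=0$,
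\item\label{A2} (growth) $C_1^{-1}t^p-C_1\le\psi(x,t)\le C_1(1+t^q)$, where $1<p<q<\infty$,
\item\label{A3} ($\Delta_2$ condition) $\psi(x,2t)\le C_2\,\psi(x,t)$.
\end{enumerate}
\end{Ass}

Let $\psi^*(x,s):=\sup_{t\ge0}(st-\psi(x,t))$. For $0<r\le1$ we call a pair $(t,s)$ \emph{$r$-admissible} if $0<t\le r^{-1}$ and $0<s\le r^{1-d}$, and we set
\begin{equation}\label{eq:Theta}
\Theta_\psi(r):=\inf\ \frac{1+\psi(x,t)+\psi^*(y,s)}{t\,s}.
\end{equation}
The infimum is taken over $r$-admissible pairs and over $x,y\in\Omega$ with $|x-y|\le r$. For $x=y$ the quotient is at least $1$. So $\Theta_\psi(r)$ measures how much of Young's inequality survives when its two terms are evaluated at different points. The bound on $t$ corresponds to bounded oscillation on a ball of radius $r$, and the bound on $s$ to bounded flux through such a ball.

\begin{Ass}\label{ass:W}
At least one of the following holds:
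\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $\limsup_{r\to0}\Theta_\psi(r)>0$,
\item\label{W2} $\displaystyle\int_0^1\Theta_\psi(r)\,\frac{\diff r}r=\infty$, and there are $m>1$ and $C_0\ge1$ such that
\begin{equation}\label{eq:nabla2}
\psi(x,\theta t)\le C_0\,\theta^m\,\psi(x,t)\qquad\text{for all }x\in\Omega,\ t\ge0,\ \theta\in[0,1].
\end{equation}
\end{enumerate}
\end{Ass}

Inequality \eqref{eq:nabla2} is the usual $\nabla_2$ condition. The double phase and variable exponent integrands satisfy it with $m=p$.

If $r\le r'\le1$ and $(t,s)$ is $r$-admissible, then $(\frac r{r'}t,(\frac r{r'})^{d-1}s)$ is $r'$-admissible. Hence $r^{-d}\,\Theta_\psi(r)$ is nonincreasing. In particular, $\Theta_\psi$ is measurable and
\begin{equation}\label{eq:sumint}
\int_0^1\Theta_\psi(r)\,\frac{\diff r}r=\infty\iff\sum_{k\ge1}\Theta_\psi(r_k)=\infty.
\end{equation}
So \ref{W1} also forces the integral to diverge. We list it separately because it does not require \eqref{eq:nabla2}.

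We say that $\psi$ is \emph{regular} if $C_c^\infty(\Omega)$ is dense in the space $W_0^{1,\psi}(\Omega)$ defined in Section~\ref{sec:spaces} and
\begin{equation}\label{eq:nogap}
\inf_{u_0+W_0^{1,p}(\Omega)}\cH=\inf_{u_0+W_0^{1,q}(\Omega)}\cH=\inf_{u_0+C_c^\infty(\Omega)}\cH\qquad\text{for all }u_0\in W^{1,q}(\Omega).
\end{equation}
We say that $\psi$ \emph{has a gap} if, for some Lipschitz $u_0$, the first infimum is strictly smaller than the second.

\begin{thm}\label{thm:main}
Every $\psi$ satisfying Assumptions~\ref{ass:N} and~\ref{ass:W} is regular.
\end{thm}

To state the converse, we prescribe how fast the integrand may move away from $t^p$.

\begin{Ass}\label{ass:Phi}
The Borel function $\Phi:[0,\infty)\times[0,\infty)\to[0,\infty)$ satisfies \ref{A1}--\ref{A3} with $r\in[0,\infty)$ in place of $x$. Moreover,
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $\Phi(0,t)=t^p$, and $\Phi(r,t)\le\Phi(r',t)+1$ whenever $r\le r'$,
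\item\label{B2} $t\mapsto t^{-p}\,\Phi(r,t)$ is nondecreasing for each $r$.
\end{enumerate}
\end{Ass}

With the conjugate taken in the second variable, we put
\[
\Theta^0_\Phi(r):=\inf\Big\{\frac{1+t^p+\Phi^*(r,s)}{t\,s}:\ (t,s)\text{ is $r$-admissible}\Big\}.
\]
The equivalence \eqref{eq:sumint} holds for $\Theta^0_\Phi$ as well, for the same reason.

\begin{thm}\label{thm:gap}
Let $\Phi$ satisfy Assumption~\ref{ass:Phi}. Suppose that
\[
\int_0^1\Theta^0_\Phi(r)\,\frac{\diff r}r<\infty\quad\text{if }p\ne d,\qquad\quad
\int_0^1\sup_{\rho\le r}\Theta^0_\Phi(\rho)\,\frac{\diff r}r<\infty\quad\text{if }p=d.
\]
Then there is a closed set $Z\subset\R^d$ such that $\psi(x,t)=\Phi(\dist(x,Z),t)$ has a gap on $\Omega$.
\end{thm}

\section{Examples of integrands satisfying Assumption~\ref{ass:W}}\label{sec:ex}
\noindent In this section $R$ denotes the quotient in \eqref{eq:Theta} for an $r$-admissible pair $(t,s)$ and points with $|x-y|\le r$. We note that
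\begin{equation}\label{eq:larget}
t>r^{-\lambda}\quad\Longrightarrow\quad ts\le t^p.
\end{equation}
Indeed, $r^{-\lambda}<t\le r^{-1}$ forces $\lambda=\frac{d-1}{p-1}$, and then $s\le r^{1-d}\le t^{p-1}$.

By a \emph{modulus} we mean a bounded nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$ and satisfies $\omega(2r)\le C\omega(r)$.

\subsection{Integrands with a comparison condition}
\begin{lem}\label{lem:old}
Let $\psi$ satisfy Assumption~\ref{ass:N}. Suppose that there is $L\ge1$ such that, for all $r$ in some sequence tending to $0$,
\begin{equation}\label{eq:old}
\psi(y,t)\le L\,(\psi(x,t)+1)\qquad\text{whenever }|x-y|\le r\text{ and }t\le r^{-\lambda}.
\end{equation}
Then \ref{W1} holds.
\end{lem}
\begin{proof}
If $t\le r^{-\lambda}$, then $ts\le\psi(y,t)+\psi^*(y,s)$ gives $R\ge1/L$. Otherwise \eqref{eq:larget} and \ref{A2} give $R\ge c$.
\end{proof}

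The hypothesis of \cite[Theorem 2.3]{BGS} requires such a comparison for all small $r$ and all $t\le r^{-\min(1,d/p)}$. Since $\lambda\le\min(1,\frac dp)$, that theorem is contained in Theorem~\ref{thm:main}. The bound $|\psi(x,t)-\psi(y,t)|\le C|x-y|^\alpha(1+t^q)$ with $\alpha\ge\lambda(q-p)$, used in \cite{HO}, also implies \eqref{eq:old}. We note that \cite{HO} admits nonconvex integrands and irregular domains, which we do not consider.

\subsection{Double phase functionals}
Following \cite{BCDM}, where $\omega$ is a power, we let $\mathcal Z^\omega(\Omega)$ be the class of measurable $a:\Omega\to[0,\infty)$ such that, for some $C_a\ge1$,
\[
a(y)\le C_a\big(a(x)+\omega(|x-y|)\big)\qquad\text{for all }x,y\in\Omega.
\]
It contains all nonnegative functions with modulus of continuity $\omega$, and it remains meaningful when $\omega(r)=o(r)$.

\begin{thm}\label{thm:dp}
Let $\omega$ be a modulus and $\psi(x,t)=t^p+a(x)\,t^q$.
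\begin{enumerate}[label=(\roman*)]
\item If \eqref{eq:dp} holds, then $\psi$ is regular for every $a\in\mathcal Z^\omega(\Omega)$.
\item Suppose that \eqref{eq:dp} fails. If $p=d$, suppose also that $r^{q-p}/\omega(r)$ is nondecreasing near $0$. Then $\psi$ has a gap for some $a\in\mathcal Z^\omega(\Omega)$. If $\omega$ is concave, this weight satisfies $|a(x)-a(y)|\le\omega(|x-y|)$.
\end{enumerate}
\end{thm}

For the second part we need an upper bound on $\Theta^0_\Phi$. Let $e_0:=d-p$ if $p<d$, and $e_0:=d-1$ if $p\ge d$.

\begin{lem}\label{lem:upper}
Let $0<r\le1$, $\kappa>0$ and $Q\ge p$. Suppose that $\Phi(r,t)\ge\kappa t^Q$ for all $t\ge0$. If $A\in[r^{e_0},1]$ and $\kappa A^{\beta(Q)}\ge r^{\lambda(Q-p)}$, then $\Theta^0_\Phi(r)\le3A$.
\end{lem}
\begin{proof}
Take $t=r^{-1}$ if $p<d$, and $s=r^{1-d}$ if $p\ge d$. In both cases determine the other variable from $t^{p-1}=As$. The bounds on $A$ ensure that $(t,s)$ is $r$-admissible and that $t\ge1$. Since $Q+\frac{Q-p}{p-1}=p'(Q-1)$, in both cases
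\[
\kappa A^Qt^{Q-p}=\kappa A^{\beta(Q)}r^{-\lambda(Q-p)}\ge1.
\]
This means $\kappa(At)^{Q-1}\ge s$, so $\Phi(r,\tau)\ge s\tau$ for $\tau\ge At$. Therefore $\Phi^*(r,s)\le Ats=t^p$, and $\Theta^0_\Phi(r)\le3t^p/(ts)=3A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
Let $F(r):=(r^{\lambda(q-p)}/\omega(r))^{1/\beta(q)}$.

(i) Put $\theta:=\min\big(1,(\omega(r)t^{q-p})^{-1/q}\big)$, so that $\omega(r)(\theta t)^q\le t^p$. By Young's inequality at $y$,
\[
\theta ts\le\psi(y,\theta t)+\psi^*(y,s)\le 2C_a\,\psi(x,t)+\psi^*(y,s).
\]
Hence $R\ge\theta/(2C_a)$, so either $R\ge c$ or $R^q\,t^{q-p}\,\omega(r)\ge c$. In the second case we insert $t\le r^{-1}$ if $p<d$, and $t^{p-1}\le Rs\le R\,r^{1-d}$ if $p\ge d$. Either way we obtain $R\ge cF(r)$. Thus $\Theta_\psi\ge c\min(1,F)$. If $F\ge1$ at arbitrarily small scales, then \ref{W1} holds. Otherwise \ref{W2} holds. Theorem~\ref{thm:main} applies.

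(ii) We have $F(\rho)\ge cF(r)$ for $\rho\in[r/2,r]$, so the convergence of the integral gives $F(r)\to0$ as $r\to0$. The function $\Phi(r,t)=t^p+\omega(r)t^q$ satisfies Assumption~\ref{ass:Phi}. By Lemma~\ref{lem:upper}, $\Theta^0_\Phi(r)\le3\max(F(r),r^{e_0})$ for small $r$. For $p=d$ this bound is nondecreasing near $0$. Theorem~\ref{thm:gap} gives a gap with $a(x)=\omega(\dist(x,Z))$. Finally, $\omega(\rho+\rho')\le C(\omega(\rho)+\omega(\rho'))$, with $C=1$ for concave $\omega$. This gives the asserted properties of $a$.
\end{proof}

\subsection{Variable exponent functionals}
\begin{thm}\label{thm:ve}
Let $p>1$ and let $\omega$ be a concave modulus. Consider $\psi(x,t)=t^{p(x)}$, where $p(\cdot)$ is measurable,
\[
p(x)\ge p,\qquad|p(x)-p(y)|\le\omega(|x-y|)\qquad\text{for all }x,y\in\Omega,
\]
and let $q>\sup p(\cdot)$.
\begin{enumerate}[label=(\roman*)]
\item If \eqref{eq:ve} holds, then $\psi$ is regular for every such exponent.
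\item Suppose that \eqref{eq:ve} fails. If $p=d$, suppose also that $r^{\omega(r)}$ is nondecreasing near $0$. Then $\psi$ has a gap for some such exponent.
\end{enumerate}
In particular, a modulus given by \eqref{eq:loglog} near $0$ excludes the gap if and only if $k\le p/\lambda$.
\end{thm}
\begin{proof}
We abbreviate $\omega=\omega(r)$.

(i) If $t\le1$, then $R\ge1$ by Young's inequality at $y$. If $t>r^{-\lambda}$, then $R\ge1$ by \eqref{eq:larget}. For $1\le t\le r^{-\lambda}$ put $\theta:=t^{-\omega/(p(x)+\omega)}$. Then
\[
\theta ts\le1+(\theta t)^{p(x)+\omega}+\psi^*(y,s)=1+t^{p(x)}+\psi^*(y,s),
\]
so $R\ge\theta\ge r^{\lambda\omega/p}$. Hence $\Theta_\psi(r)\ge r^{\lambda\omega/p}$, and \ref{W2} holds.

(ii) Let $\Phi(r,t)=t^{p+\omega(r)}$. Since $\beta(p+\omega)\le p+p'\omega$, Lemma~\ref{lem:upper} yields
\[
\Theta^0_\Phi(r)\le3\max\big(r^{\lambda\omega/(p+p'\omega)},\,r^{e_0}\big).
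\]
Let $\ell:=\log(1/r)\ge1$. If $\omega\le\ell^{-1/2}$, then $\frac\omega{p+p'\omega}\ge\frac\omega p-\frac{p'}\ell$. Otherwise $\frac\omega{p+p'\omega}\ge c\,\ell^{-1/2}$. Therefore
\[
\Theta^0_\Phi(r)\le C\big(r^{\lambda\omega/p}+e^{-c\sqrt\ell}+r^{e_0}\big).
\]
This bound is integrable against $\diff r/r$, and for $p=d$ it is nondecreasing near $0$. Theorem~\ref{thm:gap} gives a gap for $p(x)=p+\omega(\dist(x,Z))$. This exponent has modulus $\omega$ because $\omega$ is subadditive. The choice of $q>\sup p(\cdot)$ is immaterial, since $\cH$ is continuous on $W^{1,q}(\Omega)$ and so the last two infima in \eqref{eq:nogap} agree.

For the modulus \eqref{eq:loglog} we have $r^{\lambda\omega/p}=\ell^{-k\lambda/p}$, which gives the last claim.
\end{proof}

\subsection{Borderline double phase functionals}
Let $\psi(x,t)=\varphi_1(t)+a(x)\varphi_2(t)$. We assume that each $\varphi_i$ satisfies \ref{A1}, \ref{A3} and \eqref{eq:nabla2}, and is comparable to $t^{p_0}\log^{\alpha_i}t$ for large $t$, where $1<p<p_0<q$. Let $a\ge0$ be bounded and measurable, with $|a(x)-a(y)|\le C\log^{-\varkappa}(1/|x-y|)$ for small $|x-y|$ and some $\varkappa\ge0$. By \cite[Theorem B]{BS}, density can fail if $\alpha_2-\alpha_1>p_0+\varkappa$. In all other cases it holds.

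\begin{thm}
If $\alpha_2-\alpha_1\le p_0+\varkappa$, then $\psi$ is regular.
\end{thm}
\begin{proof}
Let $r$ be small and $\ell=\log(1/r)$. We claim that $\ell^{-\varkappa}\varphi_2(t/\ell)\le C(1+\varphi_1(t))$ for $t\le r^{-1}$. For $t\le\ell^2$ this follows from
\[
\varphi_2(t/\ell)\le\ell^{-1}\varphi_2(t)\le C\ell^{-1}(\log\ell)^{|\alpha_2-\alpha_1|}(1+\varphi_1(t)).
\]
For $t\ge\ell^2$ we have $\frac12\log t\le\log(t/\ell)\le\log t\le\ell$, so
\[
\ell^{-\varkappa}\varphi_2(t/\ell)\le C\ell^{-\varkappa-p_0}(\log t)^{\alpha_2-\alpha_1}\varphi_1(t)\le C\varphi_1(t).
\]
The claim gives $ts/\ell\le\psi(y,t/\ell)+\psi^*(y,s)\le C(1+\psi(x,t))+\psi^*(y,s)$. Hence $\Theta_\psi(r)\ge c/\log(1/r)$, and \ref{W2} holds.
\end{proof}

\section{Musielak--Orlicz--Sobolev spaces}\label{sec:spaces}
\noindent Let $\psi$ satisfy Assumption~\ref{ass:N}. The space $L^\psi(\Omega)$ consists of the measurable functions with finite norm
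\[
\|f\|_\psi:=\inf\Big\{\tau>0:\int_\Omega\psi(x,|f|/\tau)\diff x\le1\Big\}.
\]
By \ref{A2} we have continuous embeddings $L^q\subset L^\psi\subset L^p$. We set
\[
W^{1,\psi}(\Omega):=\{u\in W^{1,1}(\Omega):\|\nabla u\|_\psi<\infty\},\qquad W_0^{1,\psi}(\Omega):=W_0^{1,1}(\Omega)\cap W^{1,\psi}(\Omega),
\]
with the norm $\|u\|_1+\|\nabla u\|_\psi$. The following facts are standard. For the first two see \cite[Lemmas 4.1 and 4.2]{BGS}. A proof of the third is recalled in Appendix~\ref{app:dual}.

\begin{lem}\label{lem:spaces}
Under Assumption~\ref{ass:N} the following hold.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} We have $f\in L^\psi$ if and only if $\int_\Omega\psi(x,|f|)\diff x<\infty$, and $\|f_n\|_\psi\to0$ if and only if $\int_\Omega\psi(x,|f_n|)\diff x\to0$. The functional $\cH$ is continuous on $W^{1,\psi}(\Omega)$.
\item\label{C2} Bounded functions are dense in $W_0^{1,\psi}(\Omega)$.
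\item\label{C3} Every linear functional of norm at most $1$ on $L^\psi(\Omega;\R^d)$ has the form $f\mapsto\int_\Omega b\cdot f\diff x$, where $b\in L^1(\Omega;\R^d)$ and $\int_\Omega\psi^*(x,|b|)\diff x\le1$.
\end{enumerate}
\end{lem}

Elements of $W_0^{1,\psi}(\Omega)$ and vector fields on $\Omega$ are extended by zero to $\R^d$. We call $b\in L^1(\Omega;\R^d)$ a \emph{test field} if
\[
\int_\Omega\psi^*(x,|b|)\diff x<\infty\qquad\text{and}\qquad\int_\Omega b\cdot\nabla\phi\diff x=0\quad\text{for all }\phi\in C_c^\infty(\Omega).
\]

Since $\Omega$ is Lipschitz, there are finitely many $\chi_i\in C_c^\infty(\R^d)$ with $\sum_i\chi_i=1$ on $\overline\Omega$, balls $V_i\subset B_1(0)$ and a number $\tau_0>0$ such that
\begin{equation}\label{eq:cone}
z-\tau y\in\Omega\qquad\text{for all }z\in\overline\Omega\cap\supp\chi_i,\quad y\in\overline{V_i},\quad0<\tau\le\tau_0.
\end{equation}
Indeed, in a chart where $\Omega$ lies below a Lipschitz graph, one takes for $V_i$ a small ball centered at $(0,\dots,0,\frac12)$. We fix kernels $0\le\eta_i\in C_c^\infty(V_i)$ with integral $1$.

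\begin{lem}\label{lem:lip}
If $b$ is a test field and $w$ is a Lipschitz function on $\R^d$ vanishing outside $\Omega$, then $\int b\cdot\nabla w\diff x=0$.
\end{lem}
\begin{proof}
By \eqref{eq:cone}, the function $w_\tau(x):=\sum_i\int(\chi_iw)(x+\tau y)\,\eta_i(y)\diff y$ belongs to $C_c^\infty(\Omega)$ for $0<\tau\le\tau_0$. The gradients $\nabla w_\tau$ are uniformly bounded and converge to $\nabla w$ in measure as $\tau\to0$. The claim follows by dominated convergence.
\end{proof}

\begin{lem}\label{lem:reduction}
Suppose that
\begin{equation}\label{eq:orth}
\int_\Omega b\cdot\nabla u\diff x=0
\end{equation}
for every test field $b$, every $i$, and every $u\in W_0^{1,\psi}(\Omega)$ such that $|u|\le1$ and $u=0$ outside $\Omega\cap\supp\chi_i$. Then $\psi$ is regular.
\end{lem}
\begin{proof}
If $u\in W_0^{1,\psi}(\Omega)$ is bounded, then each $\chi_iu$ is a bounded element of $W_0^{1,\psi}(\Omega)$. So \eqref{eq:orth} holds for $u$ by linearity. By \ref{C3} and the Hahn--Banach theorem, $\nabla u$ lies in the $L^\psi$-closure of $\{\nabla\phi:\phi\in C_c^\infty(\Omega)\}$. The Poincar\'e inequality in $W_0^{1,1}(\Omega)$ and \ref{C2} now give the density of $C_c^\infty(\Omega)$.

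If $u_0\in W^{1,q}(\Omega)$ and $u\in u_0+W_0^{1,p}(\Omega)$ has finite energy, then $u-u_0\in W_0^{1,\psi}(\Omega)$. By density and \ref{C1}, $\cH(u)$ is a limit of values of $\cH$ on $u_0+C_c^\infty(\Omega)$. This proves \eqref{eq:nogap}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} in the special case}\label{sec:special}
\noindent Here we prove the theorem under \ref{W1}. All the lemmas of this section use only Assumption~\ref{ass:N} and will serve again in the general case. We fix $u$, $b$ and $i$ as in Lemma~\ref{lem:reduction}, with $u$ Borel. We write $\eta=\eta_i$ and consider $0<r<\min(1,\tau_0)$.

Call a ball $B$ \emph{$r$-bad} if its radius is at most $r/4$ and
\[
\fint_B|\nabla u|\diff x>r^{-1}\qquad\text{or}\qquad\fint_B|b|\diff x>r^{1-d}.
\]
Let $E_r$ be the union of all $r$-bad balls. It is an open subset of $\Omega+B_1(0)$. The weak type estimate for $M$ gives
\begin{equation}\label{eq:Esmall}
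|E_r|\le C\big(r\,\|\nabla u\|_1+r^{d-1}\|b\|_1\big)\to0\qquad\text{as }r\to0.
\end{equation}

\begin{Def}[Mollification on the bad set]
We set
\[
\delta(x):=\tfrac1{100}\min\big(r,\dist(x,\R^d\setminus E_r)\big),\qquad v(x):=\int u\big(x+\delta(x)\,y\big)\,\eta(y)\diff y.
\]
\end{Def}

By the Vitali covering lemma there are at most countably many points $x_j\in E_r$ such that the balls $B_j$ with centers $x_j$ and radii $\delta_j:=\delta(x_j)$ are disjoint and the balls $5B_j$ cover $E_r$. Clearly $10B_j\subset E_r$. As $\delta$ is $\frac1{100}$-Lipschitz,
\begin{equation}\label{eq:delta}
\tfrac9{10}\,\delta_j\le\delta\le\tfrac{11}{10}\,\delta_j\qquad\text{on }10B_j.
\end{equation}
So the balls $B_j$ with $x\in10B_j$ have radii comparable to $\delta(x)$ and lie within distance $C\delta(x)$ of $x$. They are disjoint, and therefore
\begin{equation}\label{eq:overlap}
\sum_j\one_{10B_j}\le C\,\one_{E_r}.
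\end{equation}
We define the truncated averages and the error at scale $r$ by
\begin{gather*}
t_j:=\min\Big(\fint_{10B_j}|\nabla u|\diff x,\ r^{-1}\Big),\qquad s_j:=\min\Big(\fint_{10B_j}|b|\diff x,\ r^{1-d}\Big),\\
J(r):=\sum_jt_j\,s_j\,|B_j|.
\end{gather*}
If $\delta_j<r/800$, then $\dist(x_j,\R^d\setminus E_r)=100\,\delta_j$. The ball $200B_j$ then has radius less than $r/4$ and is not contained in $E_r$, so it is not $r$-bad. Hence
\begin{equation}\label{eq:smallballs}
\delta_j<\frac r{800}\quad\Longrightarrow\quad\fint_{10B_j}|\nabla u|\diff x\le20^d\,r^{-1}\ \text{ and }\ \fint_{10B_j}|b|\diff x\le20^d\,r^{1-d}.
\end{equation}

\begin{lem}\label{lem:v}
After a change on a null set, $v$ has the following properties:
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} $v=u$ and $\nabla v=\nabla u$ a.e. outside $E_r$,
\item\label{D2} $|\nabla v|\le Ct_j$ a.e. on $5B_j$,
\item\label{D3} $v$ is Lipschitz on $\R^d$ and vanishes outside $\Omega$.
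\end{enumerate}
\end{lem}
\begin{proof}
The maps $x\mapsto x+\delta(x)y$ with $|y|\le1$ are bi-Lipschitz homeomorphisms of $\R^d$ with uniform constants. Thus $v$ is an average of a bounded family in $W^{1,p}(\R^d)$, and $v\in W^{1,p}(\R^d)$. Outside $E_r$ we have $\delta=0$ and $v=u$. The gradients of two Sobolev functions agree a.e. on the set where the functions agree, so \ref{D1} follows.

On $E_r$ we have $v(x)=U(x,\delta(x))$, where $U(x,\tau):=\int u(x+\tau y)\eta(y)\diff y$ is smooth for $\tau>0$. We may put the derivatives either on $u$ or on the kernel. Since $|u|\le1$, this gives
\[
|\nabla_xU(x,\tau)|+|\partial_\tau U(x,\tau)|\le C\min\Big(\fint_{B_\tau(x)}|\nabla u|\diff z,\ \frac1\tau\Big).
\]
By \eqref{eq:delta}, a.e. on $5B_j$ we get $|\nabla v|\le C\min\big(\fint_{10B_j}|\nabla u|\diff z,\ \delta_j^{-1}\big)$. This is \ref{D2} if $\delta_j\ge r/800$. For the other $j$ we use \eqref{eq:smallballs}.

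By the Lebesgue differentiation theorem, $|\nabla u|\le r^{-1}$ a.e. outside $E_r$. Thus $|\nabla v|\le C/r$ a.e. on $\R^d$, and $v$ has a Lipschitz representative. If $x\notin\Omega$, then $u(x+\delta(x)y)=0$ for all $y\in V_i$ by \eqref{eq:cone}. So the representative vanishes on the open set $\R^d\setminus\overline\Omega$, and hence on its closure $\R^d\setminus\Omega$.
\end{proof}

The truncation of $t_j$ is justified by \ref{D2}. The next lemma shows that the truncation of $s_j$ is harmless too: the balls carrying a large flux have a small image under $v$, and this image can be cut out.

\begin{lem}\label{lem:flatten}
If $\liminf_{r\to0}J(r)=0$, then \eqref{eq:orth} holds.
\end{lem}
\begin{proof}
Let $\mathcal L$ be the set of indices $j$ with $\fint_{10B_j}|b|\diff x>20^dr^{1-d}$. By \eqref{eq:smallballs}, $\delta_j\ge r/800$ for $j\in\mathcal L$. So $\mathcal L$ is finite, and $s_j|B_j|=r^{1-d}|B_j|\ge c\,\delta_j$ for $j\in\mathcal L$. The set
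\[
S_r:=\bigcup_{j\in\mathcal L}v\big(\overline{5B_j}\big)\subset\R
\]
is a finite union of compact intervals. By \ref{D2},
\begin{equation}\label{eq:S}
|S_r|\le C\sum_{j\in\mathcal L}t_j\,\delta_j\le C\sum_{j\in\mathcal L}t_j\,s_j\,|B_j|\le CJ(r).
\end{equation}
Let $T(\tau):=\int_0^\tau\one_{\R\setminus S_r}(\sigma)\diff\sigma$. The function $T\circ v$ is Lipschitz, vanishes outside $\Omega$, and has gradient $\one_{\{v\notin S_r\}}\nabla v$ a.e. Lemma~\ref{lem:lip} and \ref{D1} give
\[
\int_{\{u\notin S_r\}\setminus E_r}b\cdot\nabla u\diff x=-\int_{\{v\notin S_r\}\cap E_r}b\cdot\nabla v\diff x.
\]
The domain of the last integral is covered by the balls $5B_j$ with $j\notin\mathcal L$. For such $j$ we have $\fint_{10B_j}|b|\diff x\le20^ds_j$, and so $\int_{5B_j}|b||\nabla v|\diff x\le Ct_js_j|B_j|$ by \ref{D2}. Therefore
\begin{equation}\label{eq:three}
\Big|\int_\Omega b\cdot\nabla u\diff x\Big|\le CJ(r)+\int_{E_r}|b||\nabla u|\diff x+\nu(S_r),
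\end{equation}
where $\nu(A):=\int_{u^{-1}(A)}|b||\nabla u|\diff x$ for Borel sets $A\subset\R$.

By Young's inequality $|b||\nabla u|$ is integrable, so $\nu$ is a finite measure. It is absolutely continuous, because $\nabla u=0$ a.e. on the preimage of any null set. By \eqref{eq:Esmall} and \eqref{eq:S}, the right-hand side of \eqref{eq:three} tends to $0$ along any sequence $r\to0$ with $J(r)\to0$.
\end{proof}

It remains to estimate $J(r)$. Let
\[
h:=\psi(\cdot,|\nabla u|)+\psi^*(\cdot,|b|)\quad\text{in }\Omega,\qquad h:=0\quad\text{outside }\Omega,
\]
so that $h\in L^1(\R^d)$. We use a Jensen-type inequality of a kind familiar in generalized Orlicz spaces, cf. \cite{HH}.

\begin{lem}\label{lem:jensen}
Let $(f,g)$ be either $(\psi,|\nabla u|)$ or $(\psi^*,|b|)$. Suppose that $f$ satisfies \eqref{eq:nabla2} with some $m\ge1$ and $C_0\ge1$. If $B$ is a ball and $0<\tau\le\fint_Bg\diff x$, then
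\[
\inf_{y\in B\cap\Omega}f(y,\tau/2)\le C_0\Big(\fint_Bh^{1/m}\diff x\Big)^m.
\]
\end{lem}
\begin{proof}
Denote the infimum by $I$. At a point $x\in B$ with $g(x)>\tau/2$ we use \eqref{eq:nabla2} with $\theta=\tau/(2g(x))$ and obtain $I^{1/m}g(x)\le\frac\tau2\,(C_0h(x))^{1/m}$. We integrate over these points and use $\fint_Bg\,\one_{\{g>\tau/2\}}\diff x\ge\tau/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} under \ref{W1}]
By convexity, Lemma~\ref{lem:jensen} applies to $\psi$ and $\psi^*$ with $m=C_0=1$. If $t_js_j>0$, the pair $(t_j/2,s_j/2)$ is $r$-admissible. The diameter of $10B_j$ is less than $r$. Hence
\[
\tfrac14\,\Theta_\psi(r)\,t_js_j\le1+\inf_{10B_j\cap\Omega}\psi(\cdot,t_j/2)+\inf_{10B_j\cap\Omega}\psi^*(\cdot,s_j/2)\le1+2\fint_{10B_j}h\diff x.
\]
We multiply by $|B_j|$, sum over $j$, and use \eqref{eq:overlap} and \eqref{eq:Esmall}:
\begin{equation}\label{eq:littleo}
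\Theta_\psi(r)\,J(r)\le C\int_{E_r}(1+h)\diff x\to0\qquad\text{as }r\to0.
\end{equation}
Now \ref{W1} gives $\liminf_{r\to0}J(r)=0$. Lemmas~\ref{lem:flatten} and~\ref{lem:reduction} finish the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} in the general case}\label{sec:general}
\noindent We now assume \ref{W2} and keep the notation of Section~\ref{sec:special}. Our aim is to improve \eqref{eq:littleo} to summability over dyadic scales.

\subsection{A majorant for all scales}
We first check that $\psi^*$ also satisfies an inequality of the form \eqref{eq:nabla2}. Let $Q:=\max(C_2,2)$. Convexity and \ref{A3} give $t\,\partial_t\psi(x,t)\le\psi(x,2t)\le Q\,\psi(x,t)$ for a.e. $t$, so $t^{-Q}\psi(x,t)$ is nonincreasing. For $0<\rho\le1$ it follows that
\[
\psi^*(x,\rho^{Q-1}s)=\sup_{t\ge0}\big(\rho^Qst-\psi(x,\rho t)\big)\le\rho^Q\,\psi^*(x,s).
\]
After replacing $m$ by $\min(m,\frac Q{Q-1})$, we may thus assume that \eqref{eq:nabla2} holds for both $\psi$ and $\psi^*$ with the same $m>1$ and $C_0$. Since $M$ is bounded on $L^m(\R^d)$, the function
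\[
H:=1+C_0\,\big(M(h^{1/m})\big)^m
\]
is integrable on $\Omega+B_1(0)$. It does not depend on $r$.

For $f\in\{\psi,\psi^*\}$ and $x\in\R^d$ put
\[
[f]_r(x,\tau):=\inf\{f(y,\tau):y\in\Omega\cap B_{r/2}(x)\},\qquad\inf\emptyset:=\infty.
\]
This is upper semicontinuous in $x$, and so measurable. By \eqref{eq:Theta},
\begin{equation}\label{eq:young}
\Theta_\psi(r)\,ts\le1+[\psi]_r(x,t)+[\psi^*]_r(x,s)\qquad\text{for all $r$-admissible }(t,s).
\end{equation}
A ball $B\ni x$ of radius at most $r/4$ lies in $B_{r/2}(x)$. For such a ball and for $(f,g)$ as in Lemma~\ref{lem:jensen}, that lemma gives
\begin{equation}\label{eq:H}
0<\tau\le\fint_Bg\diff z\quad\Longrightarrow\quad[f]_r(x,\tau/2)\le H(x).
\end{equation}
The energy level corresponding to the two thresholds in the definition of a bad ball is
\[
\gamma_r(x):=\min\Big([\psi]_r\big(x,\tfrac12r^{-1}\big),\ [\psi^*]_r\big(x,\tfrac12r^{1-d}\big)\Big).
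\]

\begin{lem}\label{lem:gamma}
For all sufficiently small $r$ we have
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $\gamma_r\ge1$ and $\gamma_{r/2}\ge2\gamma_r$ on $\R^d$,
\item\label{E2} $\gamma_r\le H$ on $E_r$,
\item\label{E3} $\Theta_\psi(r)\,t_js_j\le C\,\gamma_r^{1-1/m}\,H^{1/m}$ a.e. on $B_j$, for every $j$.
\end{enumerate}
\end{lem}
\begin{proof}
By \ref{A2}, $\psi(y,t)\ge C_1^{-1}t^p-C_1$ and $\psi^*(y,s)\ge s-2C_1$. So $\gamma_r\ge1$ for small $r$. When $r$ is halved, the infima are taken over a smaller set and both arguments are at least doubled. Convexity then gives \ref{E1}. Property \ref{E2} follows from \eqref{eq:H}, applied to an $r$-bad ball containing $x$.

For \ref{E3} we may assume $t_js_j>0$. Fix $x\in B_j$ with $H(x)<\infty$, and put
\[
X:=[\psi]_r(x,t_j/2),\qquad Y:=[\psi^*]_r(x,s_j/2),\qquad\theta:=\big(\gamma_r(x)/H(x)\big)^{1/m}.
\]
Then $0<\theta\le1$ by \ref{E1} and \ref{E2}. Applying \eqref{eq:H} to $10B_j$, we get $\max(X,Y)\le H(x)$. Since $t_j\le r^{-1}$ and $s_j\le r^{1-d}$, we also have $\min(X,Y)\le\gamma_r(x)$.

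If $X\le\gamma_r(x)$, we use \eqref{eq:young} with the pair $(t_j/2,\theta s_j/2)$ and then \eqref{eq:nabla2} for $\psi^*$:
\[
\tfrac14\,\theta\,\Theta_\psi(r)\,t_js_j\le1+X+C_0\,\theta^mY\le(2+C_0)\,\gamma_r(x).
\]
If $Y\le\gamma_r(x)$, the pair $(\theta t_j/2,s_j/2)$ and \eqref{eq:nabla2} for $\psi$ give the same bound. Dividing by $\theta$, we obtain \ref{E3}.
\end{proof}

\subsection{Summation over scales and proof of Theorem~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:main} under \ref{W2}]
Let $k_0$ be so large that Lemma~\ref{lem:gamma} applies for $r\le r_{k_0}$. The balls $B_j$ are disjoint subsets of $E_r$, so integration of \ref{E3} yields
\[
\Theta_\psi(r)\,J(r)\le C\int_{E_r}\gamma_r^{1-1/m}\,H^{1/m}\diff x.
\]
Fix $x$. By \ref{E1} the numbers $\gamma_{r_k}(x)$ at least double at each step. By \ref{E2} they do not exceed $H(x)$ when $x\in E_{r_k}$. As $m>1$, summing a geometric series gives
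\[
\sum_{k\ge k_0}\one_{E_{r_k}}(x)\,\gamma_{r_k}(x)^{1-1/m}\le C\,H(x)^{1-1/m}.
\]
Consequently,
\[
\sum_{k\ge k_0}\Theta_\psi(r_k)\,J(r_k)\le C\int_{\Omega+B_1(0)}H\diff x<\infty.
\]
On the other hand, $\sum_k\Theta_\psi(r_k)=\infty$ by \eqref{eq:sumint}. Hence $\liminf_kJ(r_k)=0$, and $\psi$ is regular by Lemmas~\ref{lem:flatten} and~\ref{lem:reduction}.
\end{proof}

\section{Proof of Theorem~\ref{thm:gap}}\label{sec:gap}
\noindent As in \cite{BDS}, the singular set is a Cantor set in a hyperplane or on a line. We construct a function $u$ which varies only in a closed set $Z$, and a family of curves which meet $Z$ only in the singular set. Every Lipschitz competitor has to change along these curves. The symbols $u$, $t_k$, $s_k$ are unrelated to those of the previous two sections.

\subsection{Choice of parameters}
For $k\ge1$ let $a_k:=\Theta^0_\Phi(r_k)$ if $p\ne d$, and $a_k:=\sup_{\rho\le r_k}\Theta^0_\Phi(\rho)$ if $p=d$. These numbers are positive and summable. Fix $0<\varepsilon<\min(p-1,d-1)$, with $\varepsilon<|p-d|$ if $p\ne d$, and set
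\[
A_k:=2\sup_{j\ge1}a_j\,2^{-\varepsilon|k-j|}.
\]
Then
\[
A_k>\Theta^0_\Phi(r_k),\qquad\sum_kA_k<\infty,\qquad2^{-\varepsilon}\le A_{k+1}/A_k\le2^\varepsilon.
\]
If $p=d$, the sequence $(a_k)$ is nonincreasing, so $A_{k+1}=\max(2a_{k+1},2^{-\varepsilon}A_k)\le A_k$. We define
\[
\begin{array}{llll}
n:=d-1,\quad&t_k:=r_k^{-1},&s_k:=r_k^{1-p}/A_k\quad&\text{if }p<d,\\[1mm]
n:=1,&t_k:=(A_k\,r_k^{1-d})^{1/(p-1)},\quad&s_k:=r_k^{1-d}&\text{if }p\ge d,
\end{array}
\]
and $N_k:=(t_k\,s_k\,r_k^d)^{-1}$. In both cases
\begin{equation}\label{eq:param}
t_k^p=(A_ks_k)^{p'},\qquad N_k\,r_k^d\,t_k^p=A_k.
\end{equation}
Explicitly, $N_k=A_kr_k^{p-d}$ if $p<d$, and $N_k=(A_kr_k^{p-d})^{-1/(p-1)}$ if $p\ge d$. The choice of $\varepsilon$, together with the monotonicity of $(A_k)$ when $p=d$, gives
\begin{equation}\label{eq:N}
1\le N_{k+1}/N_k\le2^{n-\varepsilon'}\qquad\text{for some }\varepsilon'>0.
\end{equation}

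\begin{lem}\label{lem:conj}
For every $r$, the function $s\mapsto s^{-p'}\Phi^*(r,s)$ is nonincreasing. Moreover,
\begin{equation}\label{eq:conj}
\Phi^*(r,\sigma)\le1+(A_k\sigma)^{p'}\qquad\text{for all }r\ge r_k\text{ and }\sigma\ge s_k.
\end{equation}
\end{lem}
\begin{proof}
For $\Lambda\ge1$, condition \ref{B2} gives
\[
\Phi^*(r,\Lambda^{p-1}s)=\sup_{t\ge0}\big(\Lambda^pst-\Phi(r,\Lambda t)\big)\le\Lambda^p\,\Phi^*(r,s).
\]
This is the first claim. Next, choose an $r_k$-admissible pair with $t^p+\Phi^*(r_k,s)\le A_kts$, and put $\bar s:=t^{p-1}/A_k$. Then $\bar s\le s\le r_k^{1-d}$ and $\bar s\le r_k^{1-p}/A_k$, so $\bar s\le s_k$. By convexity,
\[
\Phi^*(r_k,\bar s)\le\frac{\bar s}s\,\Phi^*(r_k,s)\le A_k\,t\,\bar s=(A_k\bar s)^{p'}.
\]
The first claim now gives $\Phi^*(r_k,\sigma)\le(A_k\sigma)^{p'}$ for $\sigma\ge s_k$. Finally, $\Phi^*(r,\cdot)\le\Phi^*(r_k,\cdot)+1$ for $r\ge r_k$ by \ref{B1}.
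\end{proof}

\begin{lem}\label{lem:cantor}
Every neighborhood of $0$ in $\R^n$ contains a compact set $K$ of Lebesgue measure zero which carries a probability measure $\mu$ and has the following properties for all $k\ge1$:
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $K$ is covered by at most $CN_k$ cubes of side $r_k$,
\item\label{F2} $\mu(B)\le C/N_k$ for every ball $B\subset\R^n$ of radius at most $10\,r_k$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $l_k:=\lfloor n^{-1}\log_2N_k\rfloor$. By \eqref{eq:N}, $l_k-l_{k-1}\in\{0,1\}$. Fix a large $k_1$ and let $I:=\{k>k_1:l_k>l_{k-1}\}$. Define
\[
K:=\Big\{\sum_{k\in I}r_k\,\xi_k:\ \xi_k\in\{0,1\}^n\Big\}\subset[0,r_{k_1}]^n,
\]
and let $\mu$ be the law of the sum when the $\xi_k$ are independent and uniformly distributed. The set $I\cap[1,k]$ has $l_k+O(1)$ elements. So the partial sum up to the index $k$ is uniformly distributed on a subset of $r_k\mathbb Z^n$ whose cardinality is comparable to $N_k$. The remainder lies in $[0,r_k]^n$. This gives \ref{F1} and \ref{F2}. By \eqref{eq:N} we have $N_kr_k^n\to0$, so $K$ is a null set.
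\end{proof}

\subsection{Geometric construction}
We may assume that $0\in\Omega$. Write $x=(x',x_d)\in\R^{d-1}\times\R$. Let $\Sigma:=K\times\{0\}$ if $p<d$, and $\Sigma:=\{0\}\times K$ if $p\ge d$, with $K$ so small that $\Sigma\subset\Omega$. In both cases the $(d-1)$-dimensional Hausdorff measure of $\Sigma$ is zero. Put
\[
\varrho(x):=\dist(x,\Sigma),\qquad\Omega_k:=\{x\in\R^d:5r_k\le\varrho(x)<10r_k\}.
\]
The sets $\Omega_k$, $k\ge1$, cover $\{0<\varrho<5\}$. By \ref{F1} and \eqref{eq:param},
\begin{equation}\label{eq:shell}
\sum_k|\Omega_k|\,t_k^p\le C\sum_kN_k\,r_k^d\,t_k^p=C\sum_kA_k<\infty.
\end{equation}

\begin{lem}\label{lem:geometry}
There are a closed set $Z\supset\Sigma$, a locally Lipschitz function $u:\R^d\setminus\Sigma\to[-1,1]$, a Borel function $g:\R^d\setminus\Sigma\to[0,\infty)$ and a number $c_0>0$ with the following properties:
\begin{enumerate}[label=(G\arabic*)]
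\item\label{G1} $\nabla u=0$ outside $Z$, and $\dist(x,Z)\ge\varrho(x)/5$ whenever $g(x)>0$,
\item\label{G2} $|\nabla u|\le Ct_k$ and $g\le Cs_k$ a.e. on $\Omega_k$, and both functions are bounded on $\{\varrho\ge5\}$,
\item\label{G3} $\int_\Omega g\,|\nabla w|\diff x\ge c_0$ for every locally Lipschitz $w:\R^d\to\R$ which equals $u$ outside $\Omega$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B'$ be the unit ball of $\R^{d-1}$ and let $c_0$ be its volume.

\smallskip\noindent\underline{\textbf{Case 1: $p<d$.}} Let $D(x'):=\dist(x',K)$, so that $\varrho^2=D^2+x_d^2$. Define
\begin{gather*}
Z:=\{2|x_d|\le D(x')\},\qquad u(x):=\frac{2x_d}{\max(2|x_d|,D(x'))},\\
g(x):=|x_d|^{1-d}\,\mu\big(\{z:|z-x'|<|x_d|\}\big),
\end{gather*}
with $g=0$ for $x_d=0$. Outside $Z$ we have $u=\operatorname{sgn}x_d$. The denominator of $u$ is Lipschitz and at least $\varrho/\sqrt2$, so $|\nabla u|\le C/\varrho$.

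If $g(x)>0$, then $D(x')<|x_d|$, and so $\varrho/\sqrt2\le|x_d|\le\varrho$. The function $2|x_d|-D(x')$ is $3$-Lipschitz, is nonpositive on $Z$, and exceeds $\varrho/\sqrt2$ at $x$. This proves \ref{G1}. By \ref{F2}, $g\le Cr_k^{1-d}/N_k=Cs_k$ on $\Omega_k$. Also $g\le C\varrho^{1-d}$ everywhere, and \ref{G2} follows.

We use the curves $\Gamma(\tau):=(z+\tau y,\tau)$, $\tau\in\R$. They are indexed by $(z,y)\in K\times B'$, and we equip the index set with the measure $\diff\pi=\diff\mu(z)\diff y$.

\smallskip\noindent\underline{\textbf{Case 2: $p\ge d$.}} Let $D(x_d):=\dist(x_d,K)$, so that $\varrho^2=|x'|^2+D^2$. Define
\begin{gather*}
Z:=\{D(x_d)\le|x'|\},\qquad u(x):=\int_K\frac{x_d-z}{\max(|x_d-z|,|x'|)}\diff\mu(z),\\
g(x):=\big(2/D(x_d)\big)^{d-1}\ \text{ if }2|x'|<D(x_d),\qquad g(x):=0\ \text{ otherwise}.
\end{gather*}
For each $z\in K$ the integrand is locally Lipschitz outside $\Sigma$ with gradient at most $C/\varrho$. It equals $\operatorname{sgn}(x_d-z)$ where $|x_d-z|>|x'|$. Hence $u$ is locally constant outside $Z$, and
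\[
|\nabla u(x)|\le C\varrho^{-1}\mu\big([x_d-\varrho,x_d+\varrho]\big)\qquad\text{a.e.}
\]
By \ref{F2}, this is at most $C/(r_kN_k)=Ct_k$ on $\Omega_k$.

If $g(x)>0$, then $D(x_d)\ge2\varrho/\sqrt5$. So $g\le C\varrho^{1-d}$, which completes \ref{G2}. The function $D(x_d)-|x'|$ is $2$-Lipschitz, is nonpositive on $Z$, and exceeds $\varrho/\sqrt5$ at such a point $x$. This proves \ref{G1}.

Here we use the curves $\Gamma(\tau):=(\frac12D(\tau)\,y,\tau)$, $\tau\in\R$. They are indexed by $y\in B'$, with the measure $\diff\pi=\diff y$.

\smallskip\noindent\underline{\textbf{Proof of \ref{G3}.}} In both cases $\pi$ has mass $c_0$, each curve is $2$-Lipschitz, and $u(\Gamma(\tau))=\operatorname{sgn}\tau$ for large $|\tau|$. For every Borel function $f\ge0$,
\begin{equation}\label{eq:curves}
\int\int_\R f(\Gamma(\tau))\diff\tau\diff\pi=\int_{\R^d}f\,g\diff x.
\end{equation}
This follows by changing variables from $y$ to $x'$ for fixed $\tau$. In Case 2 we also use that $K$ is a null set.

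Apply \eqref{eq:curves} to the indicator of a null set outside which $w$ is differentiable. We see that, for $\pi$-a.e. curve, $w$ is differentiable at $\Gamma(\tau)$ for a.e. $\tau$. Since $w\circ\Gamma$ is locally Lipschitz and runs from $-1$ to $1$, we get $\int_\R|\nabla w(\Gamma(\tau))|\diff\tau\ge1$. By \eqref{eq:curves}, $\int_{\R^d}g|\nabla w|\diff x\ge c_0$. Finally, $g|\nabla w|=g|\nabla u|=0$ a.e. outside $\Omega$ by \ref{G1}.
\end{proof}

\subsection{Comparison of energies}
\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $\psi(x,t):=\Phi(\dist(x,Z),t)$. By \ref{G2} and \eqref{eq:shell},
\[
\mathcal E:=\int_\Omega|\nabla u|^p\diff x<\infty.
\]
Almost every line parallel to a coordinate axis misses $\Sigma$, and $u$ is bounded. Hence $u\in W^{1,p}(\Omega)$. Since $\nabla u=0$ outside $Z$ and $\psi(x,t)=t^p$ on $Z$, we have $\cH(\Lambda u)=\Lambda^p\mathcal E$ for all $\Lambda>0$.

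Choose $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $\Sigma$, and let $u_0:=(1-\zeta)u$. This function is locally Lipschitz on $\R^d$, and $u\in u_0+W_0^{1,p}(\Omega)$. Thus
\begin{equation}\label{eq:up}
\inf_{\Lambda u_0+W_0^{1,p}(\Omega)}\cH\le\Lambda^p\,\mathcal E.
\end{equation}

On $\Omega_k\cap\{g>0\}$ we have $\dist(x,Z)\ge r_k$. So \ref{G2}, \eqref{eq:conj} and \eqref{eq:param} give $\psi^*(x,g)\le1+Ct_k^p$ a.e. on $\Omega_k$. By \eqref{eq:shell}, $\psi^*(\cdot,g)\in L^1(\Omega)$. For $\sigma\ge1$, Lemma~\ref{lem:conj} gives $\sigma^{-p'}\psi^*(x,\sigma g)\le\psi^*(x,g)$. If $g(x)>0$, then $\dist(x,Z)\ge r_k$ for all large $k$. For these $k$, \eqref{eq:conj} shows that
\[
\limsup_{\sigma\to\infty}\sigma^{-p'}\psi^*(x,\sigma g(x))\le(A_k\,g(x))^{p'}.
\]
As $A_k\to0$, the limit is zero. By dominated convergence,
\begin{equation}\label{eq:dualsmall}
\int_\Omega\psi^*(x,\sigma g)\diff x=o(\sigma^{p'})\qquad\text{as }\sigma\to\infty.
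\end{equation}

Now take $\sigma:=c_0^{-1}(\mathcal E+2)\Lambda^{p-1}$, so that $\sigma^{p'}$ is a fixed multiple of $\Lambda^p$. Let $w\in\Lambda u_0+C_c^\infty(\Omega)$. We use Young's inequality, then \ref{G3} for $w/\Lambda$, and then \eqref{eq:dualsmall}:
\[
\cH(w)\ge\sigma\int_\Omega g\,|\nabla w|\diff x-\int_\Omega\psi^*(x,\sigma g)\diff x\ge(\mathcal E+2)\Lambda^p-o(\Lambda^p).
\]
The error term does not depend on $w$. So for large $\Lambda$ we have $\cH\ge(\mathcal E+1)\Lambda^p$ on $\Lambda u_0+C_c^\infty(\Omega)$. As $\cH$ is continuous on $W^{1,q}(\Omega)$, the same bound holds on $\Lambda u_0+W_0^{1,q}(\Omega)$. Together with \eqref{eq:up}, this is a gap for the boundary datum $\Lambda u_0$.
\end{proof}

\section{Extension of the main results to vector-valued maps}\label{sec:vec}
\noindent For $\mathbf u=(u^1,\dots,u^l):\Omega\to\R^l$ we define $\cH(\mathbf u)$ and $W_0^{1,\psi}(\Omega;\R^l)$ using the Euclidean norm of $\nabla\mathbf u$. As in \cite[Section 7]{BGS}, one can argue component by component.

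\begin{thm}
Theorems~\ref{thm:main} and~\ref{thm:gap}, and hence the theorems of Section~\ref{sec:ex}, hold for maps with values in $\R^l$, for every $l\ge1$.
\end{thm}
\begin{proof}
We have $|\nabla u^i|\le|\nabla\mathbf u|\le\sum_{i'}|\nabla u^{i'}|$. Therefore $W_0^{1,\psi}(\Omega;\R^l)$ is the product of $l$ scalar spaces, with an equivalent norm, and density carries over. Equality \eqref{eq:nogap} follows as in Lemma~\ref{lem:reduction}. For Theorem~\ref{thm:gap}, take the boundary datum $(\Lambda u_0,0,\dots,0)$. The map $(\Lambda u,0,\dots,0)$ has energy $\Lambda^p\mathcal E$. Every $W^{1,q}$ competitor $\mathbf w$ satisfies $\cH(\mathbf w)\ge\cH(w^1)\ge(\mathcal E+1)\Lambda^p$.
\end{proof}

\appendix
\section{Supplementary material}
\subsection{Proof of Lemma~\ref{lem:spaces}~\ref{C3}}\label{app:dual}
Let $\mathcal F$ be a linear functional of norm at most $1$. Its restriction to $L^q(\Omega;\R^d)$ is represented by some $b\in L^{q'}(\Omega;\R^d)$. For bounded $f$, the definition of the norm and convexity give
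\[
\int_\Omega b\cdot f\diff x\le\|f\|_\psi\le1+\int_\Omega\psi(x,|f|)\diff x.
\]
Enumerate the nonnegative rationals as $\tau_1=0,\tau_2,\dots$. Let $\sigma_n(x)$ be the first of $\tau_1,\dots,\tau_n$ at which $\tau|b(x)|-\psi(x,\tau)$ is largest. Taking $f=\sigma_n\,b/|b|$, with $f=0$ where $b=0$, we obtain
\[
\int_\Omega\max_{i\le n}\big(\tau_i|b|-\psi(x,\tau_i)\big)\diff x\le1.
\]
By monotone convergence, $\int_\Omega\psi^*(x,|b|)\diff x\le1$. Young's inequality then shows that $f\mapsto\int_\Omega b\cdot f\diff x$ is continuous on $L^\psi(\Omega;\R^d)$. It agrees with $\mathcal F$ on bounded functions, and these are dense by \ref{C1} and dominated convergence. \qed

\end{document}
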